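# Cartan's third fundamental theorem beyond the analytic category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cartan's third fundamental theorem for Lie pseudogroups says that analytic, involutive structure equations can be realized locally. It has remained open whether the theorem holds for smooth data, and whether it has a global form as it does for Lie groups. We answer both questions in the negative. The smooth theorem fails for every number $n\geq 2$ of invariants, and for $n\geq5$ it can fail at every point. The global theorem fails already for constant structure functions. We also prove two smooth versions of the theorem. It holds whenever the tableau acts faithfully on the orbit directions. For an arbitrary involutive tableau, the structure equations can be solved at generic points modulo two-forms in the invariants, which gives the theorem at generic points when $n=1$.

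## Introduction

This article is about the existence of coframes with prescribed structure equations.

Cartan [5] encoded a Lie pseudogroup with invariants $x^1,\dots,x^n$ by equations of the form
$$
d\omega^i=\tfrac12c^i_{jk}(x)\,\omega^j\wedge\omega^k+a^i_{\lambda j}(x)\,\Pi^\lambda\wedge\omega^j,\qquad \omega^1=dx^1,\ \dots,\ \omega^n=dx^n .
$$
His *third fundamental theorem* is the converse. If the coefficients are analytic, satisfy the identities forced by $d^2=0$, and define an involutive tableau, then locally there is a coframe $(\omega,\Pi)$ solving the equations.

In the modern theory of Crainic and Yudilevich [7], the coefficients form a *Cartan algebroid* and the coframe is a *realization*. A Lie pseudogroup produces both through its Pfaffian groupoid. A Cartan algebroid is a relative derivation in the sense of Fernandes and Smilde [9], and Smilde [18] has shown how to pass from Pfaffian fibrations and their symmetries to such derivations. The third theorem concerns the way back. As stressed in the introduction of [7], it had not been improved since Cartan: neither a smooth nor a global version was known.

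We show that:

1. the smooth version is false;
2. the global version is false;
3. analyticity can nevertheless be dropped for large classes of Cartan algebroids.

### Overview of the article

A Cartan algebroid over an open set $N\subset\mathbb R^n$ has a fiber $C=\mathbb R^n\oplus K$ and a **tableau** $\mathfrak g\subset\operatorname{Hom}(C,K)$. The space $K$ models the tangent space to the orbits, and $\mathfrak g$ the linear isotropy. Section 1 contains the definitions. All objects are $C^\infty$ unless stated otherwise.

*Counterexamples.* In Section 2 we show that the smooth theorem fails.

**Theorem 1** (Theorems 2.1, 2.2 and 2.3).

1. *For every $n\geq2$ there is an involutive Cartan algebroid over $\mathbb R^n$ that is not realizable at the origin.*
2. *For every $n\geq 5$ there is one that is not realizable at any point.*
3. *Let $Z=s+i(t_1^2+t_2^2)$ and $f\in C^\infty(\mathbb R,\mathbb R)$. The equation for complex one-forms*
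$$d\omega=\Pi\wedge dZ+f(s)\,dt_1\wedge dt_2$$
*defines an involutive Cartan algebroid over $\mathbb R^3$. It is realizable at the origin if and only if $f$ is real analytic near $0$.*

By the last item, no regularity class larger than the analytic one is sufficient.

*The global problem.* When $n=0$ and $\mathfrak g=0$, a Cartan algebroid is a Lie algebra. The global form of Lie's third theorem provides a realization that is complete and homogeneous, namely a Lie group. In Section 3 we show that neither property can be achieved in general.

**Theorem 2** (Theorem 3.1). *There is an involutive Cartan algebroid of rank five over a point such that neither it nor any of its prolongations has a complete or a homogeneous realization.*

*Smooth existence theorems.* Sections 4 and 5 contain the positive results.

**Theorem 3** (Theorems 4.3 and 4.4). *Consider an involutive Cartan algebroid.*

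1. *If the restriction $\mathfrak g_x\to\operatorname{End}(K)$ is injective, then it is realizable at $x$.*
2. *If $\mathfrak g$ vanishes on $K$, then it is realizable at $x$ if and only if the structure equations have a solution on a neighborhood of $x$ in $N$. This is always the case when $n\leq2$.*

The bound in (2) is optimal by Theorem 1(3). The last result needs no hypothesis beyond involutivity.

**Theorem 4** (Theorem 5.1). *For every involutive Cartan algebroid there is a dense open subset of $N$, over which there are locally coframes solving the structure equations modulo the forms $dx^a\wedge dx^b$. In particular, for $n=1$ the smooth third theorem holds on a dense open set.*

We do not know whether exceptional points actually occur when $n=1$.

*Appendices.* Appendix A treats regular flags, and Appendix B treats Cauchy problems that are analytic in only some of the variables.

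### Earlier work

Analytic existence theorems for structure equations can be found in [3, 5, 7, 9]. The general smooth cases known to us are $n=0$, where the data are constant, and $\mathfrak g=0$, where they define a Lie algebroid [10]. Theorem 3(1) contains both.

General relative algebroids include all PDEs [9], so Lewy's equation [14] already gives one without realizations. This argument does not apply to Cartan algebroids. The jet space of a compatible inhomogeneous linear system realizes the structure equations of the homogeneous system, whether or not there are solutions. Unsolvable systems therefore obstruct the *uniqueness* of realizations, as found by Guillemin and Sternberg [12]. Our starting observation is that *existence* is obstructed one step further along the compatibility complex.

The analysis in Sections 2.1 and 2.2 is classical. We use Lewy's reflection argument and Hörmander's test functions [13], for complexes whose non-exactness is known from [2, 19]. Section 2.3 needs a new operator; the device of placing approximate null solutions on shrinking intervals is familiar from examples such as [6]. The example of Section 3 is modeled on the Godbillon–Vey cocycle and the associated extension of vector fields by one-forms (see [17]). Its obstruction is detected by $\pi_3$, whereas that of Almeida and Molino [1] for Lie algebroids is detected by $\pi_2$. The existence proofs combine Cartan's method with Nagumo's theorem [15] and the filtrations of [11].

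## 1. Cartan algebroids

In this section we recall Cartan algebroids and prolong them. We use their local form, called *Cartan data* in [7, Section 1.1].

### 1.1. Cartan algebroids as relative derivations

Let $N\subset\mathbb R^n$ be open, let $K$ be a real vector space of dimension $m$, and put $C=\mathbb R^n\oplus K$. Let $\mathfrak g\subset N\times\operatorname{Hom}(C,K)$ be a subbundle and $c\colon N\to\wedge^2C^*\otimes K$ a smooth map. We trivialize vector bundles whenever convenient, and differentiate vector-valued forms componentwise.

Write $\Theta=(dx,\omega)$ and $\Pi$ for the tautological one-forms on $C\oplus\mathfrak g$, with values in $C$ and $\mathfrak g$. The formulas
$$
\mathrm Df=df,\qquad \mathrm D(dx)=0,\qquad \mathrm D\omega=c+\Pi\wedge\Theta
$$
define a derivation $\mathrm D\colon\Omega^\bullet(C)\to\Omega^{\bullet+1}(C\oplus\mathfrak g)$ relative to the projection $C\oplus\mathfrak g\to C$.

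**Definition 1.1.** These data form a **Cartan algebroid** when $\mathrm D$ extends to a derivation of $\Omega^\bullet(C\oplus\mathfrak g)$ with $\mathrm D^2\omega=0$. It is **involutive** when the tableaux $\mathfrak g_x$ are involutive, with Cartan characters independent of $x$.

An extension is a choice of two-forms $\mathrm D\Pi$. Written out, $\mathrm D^2\omega=0$ is the list of Cartan's conditions (C1)–(C3) in [7].

**Definition 1.2.** A **solution** on a manifold $X$ consists of a map $I\colon X\to N$ and one-forms $\omega$ and $\Pi$, with values in $K$ and $I^*\mathfrak g$, such that
$$
d\omega=\Theta^*c+\Pi\wedge\Theta,\qquad \Theta=(dI,\omega).\tag{1.1}
$$
It is **framed** when $\Theta$ is a coframe, and a **realization** when $(\Theta,\Pi)$ is a coframe. The Cartan algebroid is **realizable at** $x$ when it has a realization with $x\in I(X)$.

Solutions pull back along arbitrary maps. In particular, a local section of $I$ turns a realization into a solution on an open subset of $N$. For solutions on such subsets we always take $I=\mathrm{id}$.

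### 1.2. Prolongation

Put $\omega_0=\omega$ and $\omega_1=\Pi$. For $l\geq2$, let $\omega_l$ be the tautological form with values in the prolongation $\mathfrak g^{(l-1)}$.

**Lemma 1.3.** *For an involutive Cartan algebroid, $\mathrm D$ extends to all $\omega_l$ so that $\mathrm D^2=0$ and*
$$
\mathrm D\omega_l=\gamma_l+\omega_{l+1}\wedge\Theta,\tag{1.2}
$$
*where $\gamma_l$ is a two-form in $dx,\omega_0,\dots,\omega_l$ with coefficients in $C^\infty(N)$.*

*Proof.* Definition 1.1 provides $\gamma_0$ and $\gamma_1$, since $(\omega_2\wedge\Theta)\wedge\Theta=0$. Let $k\geq1$, and suppose that $\gamma_0,\dots,\gamma_k$ are given with $\mathrm D^2\omega_l=0$ for $l<k$. Set provisionally $\mathrm D\omega_{k+1}=0$. Applying the derivation $\mathrm D^2$ to (1.2) for $l=k-1$ gives $(\mathrm D^2\omega_k)\wedge\Theta=0$.

The Spencer complex (A.2) is an exact sequence of vector bundles. It stays exact after tensoring with the exterior algebra on $\omega_1,\dots,\omega_{k+1}$. Hence $\mathrm D^2\omega_k=-\gamma_{k+1}\wedge\Theta$ for a smooth $\mathfrak g^{(k)}$-valued two-form $\gamma_{k+1}$. Redefining $\mathrm D\omega_{k+1}$ by (1.2) makes $\mathrm D^2\omega_k$ vanish. ∎

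The equations (1.2) for $l\leq k$ form an involutive Cartan algebroid with tableau $\mathfrak g^{(k)}$, the **$k$-th prolongation**. A framed solution of the first prolongation is a realization of the original Cartan algebroid.

## 2. Cartan algebroids without realizations

We now prove Theorem 1, starting with the simplest example. It suffices to treat $n=2,3,5$. Indeed, one can add invariants that do not occur in the equations, and a realization restricts to their level sets.

### 2.1. Three invariants

On $\mathbb R^3$ put $Z=s+i(t_1^2+t_2^2)$. Take $K=\mathbb C$ and $\mathfrak g=\mathbb C\,dZ$, and for $f\in C^\infty(\mathbb R,\mathbb R)$ set
$$
\mathrm D\omega=\Pi\wedge dZ+f(s)\,dt_1\wedge dt_2.\tag{2.1}
$$

**Theorem 2.1.** *Equation (2.1) defines an involutive Cartan algebroid. It is realizable at the origin if and only if $f$ is real analytic near $0$.*

*Proof.* The choice $\mathrm D\Pi=-f'(s)\,dt_1\wedge dt_2$ gives $\mathrm D^2\omega=0$. Evaluation at $\partial_s$ is an isomorphism $\mathfrak g\to K$, and $\mathfrak g^{(1)}$ contains $\mathbb C\,dZ\otimes dZ$. So Cartan's test holds at every point, with characters $(2,0,\dots,0)$. If $f$ is analytic, Cartan's theorem applies.

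Conversely, a realization gives a solution $(\omega,\Pi)$ near $0\in\mathbb R^3$. Write $t_1+it_2=\sqrt r\,e^{i\alpha}$, so that $Z=s+ir$ and $dt_1\wedge dt_2=\frac12dr\wedge d\alpha$. Define
$$
G(s,r)=\int_0^{2\pi}\omega(\partial_\alpha)\,d\alpha .
$$
This function tends to zero uniformly as $r\to0$. Both $\partial_\alpha$ and $L=\partial_s+i\partial_r$ annihilate $Z$, so
$$
LG=\int_0^{2\pi}d\omega(L,\partial_\alpha)\,d\alpha=i\pi f(s).
$$
Let $F$ be a real primitive of $f$. Then $F(s)+iG/\pi$ is holomorphic in $s+ir$ for $r>0$, and it has the real boundary value $F$. By Schwarz reflection, $F$ is analytic near $0$. ∎

### 2.2. Failure at every point

On $\mathbb R^5$, with coordinates $(s_0,s_1,s_2,t_1,t_2)$, put
$$Z_0=s_0+i|t|^2,\qquad Z_1=s_1+it_1,\qquad Z_2=s_2+it_2.$$
Take $K=\mathbb C$, and let $\mathfrak g$ be the complex span of the $dZ_j$. For $f\in C^\infty(\mathbb R^5,\mathbb C)$ set
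$$
\mathrm D\omega=\sum_j\Pi_j\wedge dZ_j+f\,dt_1\wedge dt_2.\tag{2.2}
$$

**Theorem 2.2.** *Equation (2.2) defines an involutive Cartan algebroid. For $f$ outside a meager subset of $C^\infty(\mathbb R^5,\mathbb C)$, it is not realizable at any point.*

*Proof.* Take $\mathrm D\Pi_j=-(\partial f/\partial s_j)\,dt_1\wedge dt_2$. A flag starting with the $\partial_{s_j}$ has characters $(2,2,2,0,\dots)$. The space $\mathfrak g^{(1)}$ contains the complex quadratic forms in the $dZ_j$, of real dimension $12=2+4+6$. This proves the first claim.

Fix a ball $B$ with center $q=(\sigma,\tau)$, and put $W_j=Z_j-Z_j(q)$ and
$$
\varphi=i(W_0-2\tau_1W_1-2\tau_2W_2)-\varepsilon\sum_jW_j^2 .
$$
Then $\operatorname{Re}\varphi=-|t-\tau|^2-\varepsilon|s-\sigma|^2+\varepsilon|\operatorname{Im}W|^2$. For small $\varepsilon>0$ this is negative on $B\setminus\{q\}$. Choose a real function $\chi\in C_c^\infty(B)$ equal to $1$ near $q$, and $\kappa>0$ with $\operatorname{Re}\varphi\leq-\kappa$ on the support of $d\chi$.

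A solution on $B$ satisfies
$$
d\big(e^{\lambda\varphi}\omega\wedge dZ_0\wedge dZ_1\wedge dZ_2\big)=e^{\lambda\varphi}f\,dt_1\wedge dt_2\wedge ds_0\wedge ds_1\wedge ds_2 .
$$
By Stokes' theorem, the numbers $T_\lambda f=e^{\kappa\lambda}\int\chi e^{\lambda\varphi}f$ are then bounded for $\lambda\geq1$.

The functionals $T_\lambda$ are not equicontinuous. Each seminorm of $f_\lambda=\chi e^{\lambda\bar\varphi}$ grows at most polynomially, whereas $T_\lambda f_\lambda\geq c\,e^{\kappa\lambda}\lambda^{-5}$. By the Banach–Steinhaus theorem, the functions $f$ that admit a solution on $B$ form a meager set. Take the union over all balls with rational center and radius. ∎

### 2.3. Two invariants

For $n=2$ the structure equations always have local solutions on $N$ (see the proof of Theorem 4.4). A counterexample must therefore use the orbit directions.

Let $a,b,g\in C^\infty(\mathbb R,\mathbb C)$, and put
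$$
A=\begin{pmatrix}0&1\\a&0\end{pmatrix},\qquad B=\begin{pmatrix}0&0\\b&0\end{pmatrix},\qquad f=\begin{pmatrix}0\\g(x_1)\end{pmatrix}\otimes\begin{pmatrix}0\\g(x_2)\end{pmatrix}.
$$
On $E=\mathbb C^2\otimes\mathbb C^2$ let $A_1=A(x_1)\otimes1$ and $A_2=1\otimes A(x_2)$, and define $B_1,B_2$ in the same way. Matrices with different indices commute.

Take $K=\mathbb R^2\oplus E$, with tautological forms $(\eta_1,\eta_2,\omega)$, and let $\zeta_j=dx_j+A_j\eta_j$. With $E$-valued forms $\Pi_1,\Pi_2$, set
$$
\mathrm D\eta_j=0,\qquad \mathrm D\omega=\sum_j\big(\zeta_j\wedge\Pi_j+B_j\eta_j\wedge\omega\big)+f\,\eta_1\wedge\eta_2 .\tag{2.3}
$$

**Theorem 2.3.** *Equations (2.3) define an involutive Cartan algebroid over $\mathbb R^2$. For suitable $a,b,g$ it is not realizable at the origin.*

The functions will be built from the following approximate null solutions.

**Lemma 2.4.** *Let $\varepsilon>0$, let $V$ be a neighborhood of $0\in\mathbb R^2$, and put*
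$$\mathcal P_\nu=\partial_y^2+\varepsilon(\nu^{-1}\partial_x+x-i)\partial_x.$$
*For large $\nu$ there are functions $v_\nu\in C_c^\infty(V)$ such that:*

1. *each $C^k$-norm of $v_\nu$ grows at most polynomially in $\nu$;*
2. *$\sup|\mathcal P_\nu v_\nu|=O(\nu^{-k})$ for every $k$;*
3. *the function $\int\partial_xv_\nu\,dy$ has $L^2$-norm at least $1$.*

*Proof.* Let $H(s,y)=(4\pi s)^{-1/2}e^{-y^2/4s}$ and $\tau=\nu^{-1/4}$. Choose $\psi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near $0$. Define
$$
W(\xi,y)=\psi\Big(\frac{\xi-\nu}{\tau\nu}\Big)\,e^{-(\xi-\nu)^2/2\nu}\,H\Big(\frac{\tau+\log(\xi/\nu)}{\varepsilon},\,y\Big),\qquad v=\int e^{ix\xi}\,\frac{W}{i\xi}\,d\xi .
$$
On the support of $W$, the first argument of $H$ is positive and comparable to $\tau$. Hence
$$
|\partial_\xi^k\partial_y^l(\xi^pW)|\leq C_{klp}\,\nu^{\,p+(l+1)/8-k/2}\,e^{-cy^2/\tau}.
$$
This gives (1) for $v$. Let $\chi\in C_c^\infty(V)$ equal $1$ near $0$. The same estimate and integration by parts in $\xi$ show that every Schwartz seminorm of $(1-\chi)v$ decays faster than any power of $\nu$.

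Next,
$$
\mathcal P_\nu v=-i\int e^{ix\xi}\Big(\frac{\partial_y^2W}{\xi}-\varepsilon\Big(\partial_\xi+\frac{\xi-\nu}{\nu}\Big)W\Big)d\xi .
$$
By the heat equation, only the term containing $\psi'$ survives. On its support the Gaussian factor is at most $e^{-c\sqrt\nu}$. So $v_\nu=\chi v$ satisfies (1) and (2).

Finally, $\int H\,dy=1$. By Plancherel's theorem, $\int\partial_xv\,dy$ has $L^2$-norm comparable to $\nu^{1/4}$. This gives (3). ∎

*Proof of Theorem 2.3.* Let $\mathcal I$ be the space of $E$-valued forms $\zeta_1\wedge\alpha_1+\zeta_2\wedge\alpha_2$, and put $\mathrm D_B=\mathrm D-\sum_jB_j\eta_j\wedge$. Since $dx_j\wedge\eta_j=\zeta_j\wedge\eta_j$, every multiple of $dx_j\wedge\eta_j$ lies in $\mathcal I$. Together with the commutation of matrices with different indices, this shows that $\mathrm D_B$ preserves $\mathcal I$ and that $\mathrm D_B^2$ takes values in $\mathcal I$. It also shows that $\mathrm D_B(f\eta_1\wedge\eta_2)\in\mathcal I$.

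For the assertion about $\mathrm D_B^2$ we mean here the curvature term $\mathrm D_B^2-\mathrm D^2$, which is $-\sum_j B_j'\,dx_j\wedge\eta_j$. Applying $\mathrm D_B$ to (2.3) now shows that $\mathrm D^2\omega\in\mathcal I$ for any choice of $\mathrm D\Pi_j$. We can therefore change that choice to make $\mathrm D^2\omega$ vanish.

The tableau is $\{\zeta_1p_1+\zeta_2p_2\mid p_j\in E\}$. A flag starting with $\partial_{x_1},\partial_{x_2}$ has characters $(8,8,0,\dots)$. The prolongation contains the elements $\sum\zeta_j\otimes\zeta_k\,p_{jk}$ with $p_{jk}=p_{kj}$, which form a space of dimension $24=8+16$. So the Cartan algebroid is involutive.

Suppose it has a realization through the origin. Locally $\eta_j=dy_j$, and a section of $(x,y)$ gives an $E$-valued form $\omega$ near $0\in\mathbb R^4$ with
$$
d\omega-\sum_jB_j\,dy_j\wedge\omega\equiv f\,dy_1\wedge dy_2\pmod{\mathcal I}.
$$
Write $\omega\equiv u_1dy_1+u_2dy_2$ modulo $\mathcal I$. The operator on the left preserves $\mathcal I$, and multiplication by $\zeta_1\wedge\zeta_2$ kills $\mathcal I$. We obtain
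$$
\mathcal L_1u_2-\mathcal L_2u_1=f,\qquad \mathcal L_j=\partial_{y_j}-A_j\partial_{x_j}-B_j.\tag{2.4}
$$
For the operator $\mathcal L=\partial_y-A\partial_x-B$ on $\mathbb R^2$ and a test function $v$, integration by parts gives
$$
\int\mathcal L\begin{pmatrix}u\\w\end{pmatrix}\cdot\begin{pmatrix}v_y\\v_x\end{pmatrix}=-\int u\,\mathcal Pv,\qquad\mathcal Pv=v_{yy}-(av_x)_x+bv_x.\tag{2.5}
$$

We now choose $a,b,g$. Take disjoint intervals $J_k$ with centers $z_k$, shrinking to $0$. Take $\rho_k\in C_c^\infty(J_k)$ equal to $1$ on an interval $J_k'$ around $z_k$, and $\varepsilon_k>0$ with $\varepsilon_k\|\rho_k\|_{C^k}\leq2^{-k}$.

Apply Lemma 2.4 with $\varepsilon=\varepsilon_k$, translated to $J_k'\times(-1/k,1/k)$. This gives numbers $d_k$ and $\nu_k\geq2^k$, and functions $v_k$, with
$$
\|v_k\|_{C^{k+1}}\leq\nu_k^{d_k},\qquad \sup|\mathcal P_{\nu_k}v_k|\leq\nu_k^{-3d_k-3},\qquad \|G_k\|_{L^2}\geq1,
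$$
where $G_k=\int\partial_xv_k\,dy$. The series
$$
a=-\sum_k\frac{\varepsilon_k}{\nu_k}\rho_k,\qquad b=\sum_k\varepsilon_k(x-z_k-i)\rho_k,\qquad g=\sum_k\nu_k^{-d_k-1}\overline{G_k}
$$
converge in $C^\infty$, and $\mathcal Pv_k=\mathcal P_{\nu_k}v_k$.

For large $k$, pair (2.4) with the tensor product of two copies of $(\partial_yv_k,\partial_xv_k)$, one in each pair of variables. By (2.5),
$$
\nu_k^{-2d_k-2}\leq\Big(\int g\,G_k\Big)^2\leq C\,\nu_k^{-3d_k-3}\,\nu_k^{d_k},
$$
with $C$ independent of $k$. This says that $\nu_k\leq C$, a contradiction. ∎

## 3. A Cartan algebroid without global realizations

In this section $N$ is a point, so local realizations exist by Cartan's theorem. A realization is **complete** when, for some choice of $\Pi$, the frame dual to $(\Theta,\Pi)$ consists of complete vector fields. It is **homogeneous** when the diffeomorphisms preserving $\Theta$ act transitively. Manifolds are second countable.

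Consider a real form $\theta$ and complex forms $\zeta,\omega_0,\omega_1,\dots$, with
$$
\begin{aligned}
\mathrm D\theta&=\tfrac i2\,\zeta\wedge\bar\zeta,\qquad \mathrm D\zeta=i\,\theta\wedge\zeta,\\
\mathrm D\omega_0&=-i\,\theta\wedge\omega_0+\omega_1\wedge\zeta+\theta\wedge\bar\zeta,\\
\mathrm D\omega_l&=-i(l+1)\,\theta\wedge\omega_l+\omega_{l+1}\wedge\zeta-\tfrac{l(l+1)}4\,\bar\zeta\wedge\omega_{l-1}\qquad(l\geq1).
\end{aligned}\tag{3.1}
$$
The first line is the Maurer–Cartan equation of $SU(2)$, and substitution shows that $\mathrm D^2=0$.

Keeping the equations with $l\leq k$, and taking $\Pi=\omega_{k+1}$, gives a Cartan algebroid $C_k$. Its tableau $\mathbb C\zeta$ is involutive, as in Theorem 2.1. The algebroid $C_0$ has rank five, and $C_k$ is its $k$-th prolongation.

**Theorem 3.1.** *No realization of any $C_k$ is complete or homogeneous.*

*Proof.* Let $P$ be such a realization. Both properties pass to the universal cover of a component, so we may take $P$ connected and simply connected. Then $(\theta,\zeta)$ is the pullback of the Maurer–Cartan form by a submersion $\phi\colon P\to SU(2)$. From (3.1),
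$$
d(\omega_0\wedge\zeta)=\theta\wedge\bar\zeta\wedge\zeta.
$$
Thus the volume form of $SU(2)$ pulls back to an exact form. We will contradict this by finding a map $S^3\to P$ whose composition with $\phi$ has degree one.

The last structure equation determines $\Pi$ modulo $\zeta$. Differentiating it shows that $d\Pi$ is given by (3.1) modulo $\zeta$. So $\omega_0,\dots,\omega_k,\Pi$ restrict to a canonical closed coframe on each fiber of $\phi$. The dual vertical vector fields commute and are invariant under all symmetries. They are complete in both cases, since an invariant vector field on a homogeneous manifold has a uniform existence time. They generate an action of $\mathbb R^{d}$, with $d=2k+4$, whose orbits are the components of the fibers. These components therefore have $\pi_2=0$.

We claim that $\phi$ is a fiber bundle. In the complete case, the three remaining frame fields project to a left-invariant frame on $SU(2)$. Their flows give local trivializations.

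In the homogeneous case, consider $Q=P/\mathbb R^d$. The map $Q\to SU(2)$ is a local homeomorphism, and $Q$ is covered by countably many local sections $s_i$. Two distinct points of $Q$ that cannot be separated lie over the boundary of one of the open sets $\{s_i=s_j\}$. By Baire's theorem, some point of $Q$ can be separated from all others. By homogeneity, $Q$ is Hausdorff.

The pullback to $Q$ of a left-invariant metric is homogeneous, hence complete. So $Q\to SU(2)$ is a covering, and therefore a diffeomorphism. All points of $P$ have the same stabilizer $\Gamma\subset\mathbb R^d$, again by homogeneity. Thus $\phi$ is a principal $\mathbb R^d/\Gamma$-bundle, which proves the claim.

The homotopy exact sequence now shows that $\pi_3(P)\to\pi_3(SU(2))$ is onto. This gives the required map. ∎

## 4. Smooth realizations

We turn to Theorem 3. From now on all Cartan algebroids are involutive. Solutions are built one dimension at a time, and we keep track of the variables in which analyticity is needed.

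### 4.1. Adding one dimension

Consider a solution near $0\in X=\mathbb R^k$. Assume that $\Theta$ is injective at $0$, and that its image there belongs to a regular flag. Fix $e=(e_N,e_K)\in C$. We look for a family $\omega_t$ of $K$-valued one-forms on $X$, equal to the given form at $t=0$. Put $\Theta_t=(dI,\omega_t)$, and evaluate all coefficients at $I_t=I+te_N$.

Write $\delta\alpha=\alpha\wedge\Theta_t$. By Lemma A.1, $\delta$ has constant rank on $\mathfrak g$-valued one-forms and two-forms, for $(x,\Theta_t)$ near its initial value. Inverting a maximal nonzero minor gives maps $\sigma$ with $\delta\sigma\delta=\delta$. They are smooth in $x$ and rational in $\Theta_t$. Set
$$
Q=1-\delta\sigma,\qquad \Pi_t=\sigma(d\omega_t-\Theta_t^*c),\qquad R=Q(d\omega_t-\Theta_t^*c).
$$
Then $Q\delta=0$ and $QR=R$, and $R$ vanishes at $t=0$. We impose the evolution equation
$$
\partial_t\omega_t=c(e,\Theta_t)-\Pi_t(e).\tag{4.1}
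$$
Here $\Pi_t(e)$ is obtained by applying the values of $\Pi_t$, which lie in $\operatorname{Hom}(C,K)$, to $e$.

**Lemma 4.1.** *Suppose that (4.1) holds. Then $(I_t,\ \omega_t+e_Kdt,\ \Pi_t)$ is a solution on $X\times\mathbb R$ if and only if $R=0$. Moreover,*
$$
\partial_tR=(\partial_tQ-Qb)R+Q\big(\sigma(dR+B\wedge R)(e)\big),\tag{4.2}
$$
*where $b$ and $B$ are polynomial in $\Theta_t$ and $\Pi_t$, with coefficients smooth in $x$.*

*Proof.* Put $\tilde\Theta=\Theta_t+e\,dt$. Equation (4.1) is the $dt$-component of (1.1) on $X\times\mathbb R$. So the difference of the two sides of (1.1) is $R$.

Let $\Phi$ be the algebra map sending the tautological forms to $\tilde\Theta$ and $\Pi_t$. Then $\kappa=d\Phi-\Phi\mathrm D$ is a derivation along $\Phi$. It vanishes on functions and on $dx$, and $\kappa(\omega)=R$. Put $\Psi=\kappa(\Pi)$. Since $\mathrm D^2\omega=0$, we have $d\kappa(\omega)=-\kappa(\mathrm D\omega)$. On $X\times\mathbb R$ this reads
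$$
dR+(B+b\,dt)\wedge R+\Psi\wedge\tilde\Theta=0,
$$
with $B$ and $b$ as in the statement. Write $\Psi=\Psi'+dt\wedge\psi$, and let $d$ again denote the differential on $X$. The two components are
$$
dR+B\wedge R+\delta\Psi'=0,\qquad \partial_tR+bR+\delta\psi+\Psi'(e)=0 .
$$
By the first equation and Lemma A.1,
$$\Psi'=-\sigma(dR+B\wedge R)+\delta\chi$$
for a $\mathfrak g^{(1)}$-valued one-form $\chi$. Elements of $\mathfrak g^{(1)}$ are symmetric, so $(\delta\chi)(e)=\delta(\chi(e))$, and this is killed by $Q$. Apply $Q$ to the second equation and use $\partial_tR=(\partial_tQ)R+Q\partial_tR$. ∎

### 4.2. Faithful tableaux

We call $\mathfrak g$ **faithful** at $x$ when $\mathfrak g_x\to\operatorname{End}(K)$ is injective. For $n=0$ this is automatic. The term *partially analytic* is defined in Appendix B.

**Proposition 4.2.** *If $\mathfrak g$ is faithful at $x_0$, there is a framed solution near $(0,x_0)\in\mathbb R^m_y\times N$, with $I$ the projection, that is partially analytic in $y$. If the Cartan algebroid depends smoothly on parameters, with constant characters, then locally so does the solution.*

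*Proof.* By Lemma A.1(3) there is a regular flag with adapted basis $e_1,\dots,e_m,\partial_{x^1},\dots,\partial_{x^n}$, where $e_i\in K$. We start with a point mapping to $x_0$, and apply Section 4.1 to each of these vectors in turn. Parameters are carried along by Lemma B.1.

During the first $m$ steps $I$ is constant. So (4.1) is an analytic Cauchy problem, and uniqueness for (4.2) gives $R=0$.

In each remaining step, $X=\mathbb R^m_y\times\mathbb R^k_x$ and $e=\partial_{x^{k+1}}$. The coefficients are now only smooth in $x$ and $t$. To use Lemma B.1 we must control the $x$-derivatives in (4.1) and (4.2). Grade forms on $X$ by their number of factors $dx$. Then $\delta$ is block triangular. Its diagonal part is multiplication by the component $\omega^y$ of $\omega_t$ that contains no $dx$.

The diagonal complex is a sum of copies of the complex (A.3) for $E=K$. That complex is exact at $\wedge^qK^*\otimes\mathfrak g$ for all $q\geq0$, the case $q=0$ being faithfulness. The rank of a block triangular map is at least that of its diagonal part. Since $\delta^2=0$, exactness forces equality. We may thus define $\sigma$ by a minor made of maximal minors of the diagonal blocks. Then $\sigma$ and $Q$ are block triangular, and their diagonal blocks depend only on $I_t$ and $\omega^y$.

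The differential in $x$ raises the grading. So the lowest component of (4.1) is an equation for $\omega^y$ alone, without $x$-derivatives. The other component contains $x$-derivatives only of $\omega^y$. Lemma B.1 solves the two in succession.

In the same way, each component of (4.2) contains $x$-derivatives only of lower components of $R$, and no higher components at all. By uniqueness, the three components of $R$ vanish one after another. ∎

**Theorem 4.3.** *If $\mathfrak g$ is faithful at $x$, the Cartan algebroid is realizable at $x$.*

*Proof.* Suppose that $T\in\mathfrak g^{(1)}_x$ vanishes on $K$. By symmetry, each $T(e)\in\mathfrak g_x$ vanishes on $K$, so $T=0$. Thus the first prolongation is faithful, and Proposition 4.2 applies to it. ∎

For example, the theorem applies when $n=1$ and $\mathfrak g$ is elliptic, that is, has no element of rank one.

### 4.3. Tableaux vanishing on the orbit directions

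**Theorem 4.4.** *Suppose that $\mathfrak g$ vanishes on $K$. Then the Cartan algebroid is realizable at $x$ if and only if it has a solution on a neighborhood of $x$ in $N$. Such a solution exists when $n\leq2$.*

*Proof.* Necessity was noted in Section 1.1. For the converse, observe that $\mathfrak g$ factors through $C/K$. Hence every subspace of $C$ that maps onto $C/K$ belongs to a regular flag.

Let a solution on $N$ be given. Differentiating (1.1) gives $(d\Pi-\gamma_1)\wedge\Theta=0$. By Lemma A.1, the solution lifts to the first prolongation, whose tableau vanishes on $K\oplus\mathfrak g$. Replacing the Cartan algebroid by its prolongation, we only need to find a framed solution.

Apply Section 4.1 to a basis of $K$. The last terms of (4.1) and (4.2) vanish, so both are ordinary differential equations in $t$. No analyticity is needed.

Finally, for $n\leq1$ the zero forms are a solution on $N$. For $n=2$, take $\Pi=0$ and $\omega=w\,dx^2$, where $w$ solves the ordinary differential equation $\partial_1w=c(\partial_1,\partial_2+w)$. ∎

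## 5. Realizations at generic points

In this last section the involutive tableau is arbitrary. We first solve the equations along the orbits, with $x$ as a parameter. The components with one factor $dx$ then form a linear system.

**Theorem 5.1.** *There is a dense open subset of $N$, each point of which lies in the image of a map $I\colon P\to N$ with a coframe $(dI,\omega,\Pi)$ satisfying (1.1) modulo the forms $dI^a\wedge dI^b$.*

*Proof.* The conclusion is an open condition, so it suffices to prove it on a dense set.

*Step 1: two filtrations.* Let $M_l$ be the bundle spanned by the components of $\omega_0,\dots,\omega_l$ in Lemma 1.3, and let $M=\bigcup_lM_l$. On sections of $\wedge M$ write
$$
\mathrm D\equiv\mathrm D_0+\sum_adx^a\wedge\nabla_a\pmod{dx\wedge dx}.
$$
The derivation $\mathrm D_0$ is $C^\infty(N)$-linear. From $\mathrm D^2=0$ we get $\mathrm D_0^2=0$ and $\nabla_a\mathrm D_0=\mathrm D_0\nabla_a$.

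A section $T$ of $M^*$ acts on $M$ by $T\cdot\mu=\iota_T\mathrm D_0\mu$. By these identities, the commutator of such an operator with another one, or with $\nabla_a$, is again such an operator. Choose sections $Y_i$ of $M^*$ dual to the frame $\omega^i$ of $M_0$. Define
$$
F_0=M_0,\qquad F_{j+1}=F_j+\sum_iY_i\cdot F_j,
$$
and define $F'_j$ by the same recursion, starting from $F'_0=M_1$.

By (1.2), any $T$ that annihilates $M_0$ preserves each $M_l$. By induction it preserves each $F_j$ and $F'_j$, while an arbitrary $T$ raises $j$ by at most one. Consequently,
$$
\mathrm D_0\mu\equiv\sum_i\omega^i\wedge(Y_i\cdot\mu)\pmod{\wedge^2F_j}\qquad(\mu\in F_j),\tag{5.1}
$$
because every contraction of the difference lies in $F_j$. The same formula holds for $F'$. Another induction gives
$$
F_{j+1}\subset F'_j,\qquad \nabla_a\Gamma(F_j)\subset\Gamma(F'_j),\tag{5.2}
$$
the second inclusion holding where the ranks are constant.

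*Step 2: involutivity.* Each $F_j$ and $F_j'$ is the image of a smooth bundle map. By Baire's theorem, there is a dense set of points $x_0$ near which each has constant rank, on a neighborhood that may depend on $j$. Fix such a point.

The $Y_i$ commute on $\bigoplus_jF_j/F_{j-1}$. They make each fiber a finitely generated graded module over $\operatorname{Sym}(K)$. Hence, for large $j$, the tableau
$$
\mathfrak h=(F_{j+1}/F_j)^*\subset\operatorname{Hom}\big(K,(F_j/F_{j-1})^*\big)
$$
is involutive at $x_0$, with prolongation $(F_{j+2}/F_{j+1})^*$.

At nearby points this last bundle is still contained in $\mathfrak h^{(1)}$, and the terms on the right of Cartan's inequality (A.1) can only decrease. So $\mathfrak h$ is involutive near $x_0$, with constant characters. Fix $j\geq1$ for which this holds for both $F$ and $F'$, and work near $x_0$.

*Step 3: along the orbits.* By (5.1) and $\mathrm D_0^2=0$, the map $\mathrm D_0\colon F'_j\to\wedge^2F'_{j+1}$ is a smooth family of involutive Cartan algebroids over a point, parametrized by $x$. The extension required by Definition 1.1 is $\mathrm D_0$ followed by a projection $F'_{j+2}\to F'_{j+1}$.

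Proposition 4.2 provides an open set $S$ with coordinates $y$, and a partially analytic family of linear maps $\Phi\colon(F'_{j+1})_x\to\Omega^1(S)$. Extend $\Phi$ multiplicatively. It takes a basis of $F'_j$ to a coframe, and
$$d_y\Phi=\Phi\mathrm D_0\quad\text{on }F'_j.$$

*Step 4: the mixed components.* Fix $a$. By (5.2), the formula $\beta=\partial_{x^a}\Phi-\Phi\nabla_a$ defines a $C^\infty(N)$-linear derivation along $\Phi$ on $\wedge F_{j+1}$. It satisfies $d_y\beta=\beta\mathrm D_0$ on $F_j$.

For each $x$, consider the manifold $S\times(F_{j+1})_x^*$. Extend its fiber coordinate $w$ to $F'_{j+1}$ by zero on a smooth complement. On $\wedge F_{j+1}$ define
$$
\vartheta=d\circ\Phi\iota_w+\Phi\iota_w\circ\mathrm D_0-\beta .
$$
This is a derivation of degree zero along $\Phi$, because $d_y\Phi=\Phi\mathrm D_0$ on $F_{j+1}\subset F_j'$. As $\mu$ runs through a basis of $F_{j+1}$, the forms $\vartheta(\mu)$ complete $dy$ to a coframe. For $\mu\in F_j$ we find, using (5.1),
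$$
d\vartheta(\mu)=\vartheta(\mathrm D_0\mu)\equiv\sum_i\Phi(\omega^i)\wedge\vartheta(Y_i\cdot\mu)\pmod{\vartheta(F_j)}.
$$
So the equations $\vartheta(F_j)=0$ define a Pfaffian fibration over $S$ with vanishing torsion. Its tableau is $\mathfrak h$, composed with the surjection $\Phi(\omega)\colon TS\to K$. By Lemma B.2 there are holonomic sections $w_a$ that depend smoothly on $x$.

*Step 5: conclusion.* On $S\times N$, near $(0,x_0)$, put $\tilde\Phi\mu=\Phi\mu+\sum_aw_a(\mu)\,dx^a$ for $\mu\in M_1$, and $\tilde\Phi(dx)=dx$. For $\mu\in\Gamma(M_0)$ we compute, modulo $dx\wedge dx$,
$$
d\tilde\Phi\mu-\tilde\Phi\mathrm D\mu\equiv\sum_adx^a\wedge\big(\partial_{x^a}\Phi\mu-\Phi\nabla_a\mu-d_yw_a(\mu)-\Phi\iota_{w_a}\mathrm D_0\mu\big).
$$
Each term vanishes because $w_a$ is holonomic. Thus $\omega=\tilde\Phi\omega_0$ and $\Pi=\tilde\Phi\omega_1$ satisfy (1.1) modulo $dx\wedge dx$.

Since $M_1\subset F'_j$, the components of $(dx,\omega,\Pi)$ are linearly independent. They restrict to a coframe on a suitable submanifold through $(0,x_0)$. ∎

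## Appendix A. Tableaux and regular flags

Let $\mathfrak g\subset\operatorname{Hom}(C,K)$ be a tableau, and put $\mathfrak g^{(0)}=\mathfrak g$ and $\mathfrak g^{(-1)}=K$. Let $(E_k)$ be a flag of $C$ with adapted basis $(e_k)$. Write $\mathfrak g^{(l)}_k$ for the elements of $\mathfrak g^{(l)}$ killed by contraction with $E_k$. **Cartan's inequality** is
$$
\dim\mathfrak g^{(1)}\leq\sum_{k\geq0}\dim\mathfrak g_k.\tag{A.1}
$$
Equality holds exactly when all the maps $\iota_{e_{k+1}}\colon\mathfrak g^{(1)}_k\to\mathfrak g_k$ are onto. In that case the flag is **regular** and $\mathfrak g$ is **involutive**. Involutivity is unchanged by composing with a surjection onto $C$ or an injection of $K$.

We use the following standard facts; see [4, Chapters IV and VIII] and Serre's appendix to [11].

- The tableau is involutive if and only if the Spencer complexes
$$\wedge^{q-1}C^*\otimes\mathfrak g^{(l+1)}\to\wedge^qC^*\otimes\mathfrak g^{(l)}\to\wedge^{q+1}C^*\otimes\mathfrak g^{(l-1)}\tag{A.2}$$
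are exact for all $q,l\geq0$. Its prolongations are then involutive, with characters determined by those of $\mathfrak g$.
- If $\bigoplus_jS_j$ is a finitely generated graded $\operatorname{Sym}(C)$-module, then for large $j$ the space $S_{j+1}^*\subset\operatorname{Hom}(C,S_j^*)$ is an involutive tableau with prolongation $S_{j+2}^*$.

**Lemma A.1.** *Let $\mathfrak g_x$ be a smooth family of involutive tableaux with constant characters.*

1. *Regularity is an open condition on $x$ and the flag.*
2. *If $E$ belongs to a regular flag, then for $q\geq1$ the complex*
$$\wedge^{q-1}E^*\otimes\mathfrak g^{(1)}\to\wedge^qE^*\otimes\mathfrak g\to\wedge^{q+1}E^*\otimes K\tag{A.3}$$
*is exact. The ranks of both maps are locally constant in $(x,E)$.*
3. *If $K\subset C$ and $\mathfrak g_x$ is faithful, then $K$ has a flag all of whose extensions to $C$ are regular.*

*Proof.* The left side of (A.1) is constant and the right side is upper semicontinuous. This proves (1).

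For (2), let $H^{l,q}(E)$ be the cohomology of (A.2) with $\wedge C^*$ replaced by $\wedge E^*$. Restriction from $E_{k+1}$ to $E_k$ gives an exact sequence
$$
H^{1,q-1}(E_k)\xrightarrow{\ \iota_{e_{k+1}}\ }H^{0,q-1}(E_k)\to H^{0,q}(E_{k+1})\to H^{0,q}(E_k).
$$
For $q=1$ the first map is $\mathfrak g^{(1)}_k\to\mathfrak g_k$, which is onto. By induction on $k$, we get $H^{0,q}(E_k)=0$ for all $q\geq1$. The two ranks in (A.3) are lower semicontinuous and have constant sum, so they are locally constant.

For (3), consider the graded $\operatorname{Sym}(C)$-module $S=K^*\oplus\mathfrak g^*\oplus(\mathfrak g^{(1)})^*\oplus\cdots$. Exactness of (A.2) says that its Castelnuovo–Mumford regularity is at most zero. Faithfulness says that $S/KS$ is concentrated in degree zero. So no non-maximal homogeneous prime in the support of $S$ contains $K$.

By prime avoidance, $K$ has a basis such that the kernel of $e_{k+1}$ on $S/E_kS$ has finite length for each $k$. If the kernel of a linear form $e$ on a module $S'$ has finite length, then
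$$\operatorname{reg}S'=\max\big(\operatorname{reg}\ker e,\ \operatorname{reg}S'/eS'\big)$$
by [8, Proposition 20.20]. Inductively, all the kernels above lie in degree zero. The dual statement in degree one is that $\mathfrak g^{(1)}_k\to\mathfrak g_k$ is onto for $k<m$. For $k\geq m$ we have $\mathfrak g_k=0$. ∎

## Appendix B. Partially analytic Cauchy problems

A function of $(\lambda,y)$ is **partially analytic** in $y$ when it extends locally to a smooth function of real $\lambda$ and complex $y$ that is holomorphic in $y$. This class is closed under differentiation in all variables.

**Lemma B.1.** *Let $G(t,\lambda,y,u,p)$ be partially analytic in $(y,u,p)$, and let $u_0(\lambda,y)$ be partially analytic in $y$. Then*
$$\partial_tu=G(t,\lambda,y,u,\partial_yu),\qquad u|_{t=0}=u_0,$$
*has a unique germ of a solution that is partially analytic in $y$. If $G$ is partially analytic in $t$ as well, then so is $u$.*

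*Proof.* Reduce to $u_0=0$. For fixed $\lambda$, regard $G$ as an element of the Banach space of bounded functions that are continuous in $t$ and holomorphic on a polydisc in $(y,u,p)$. Nagumo's theorem [15] (see also [16]) gives a unique solution that is $C^1$ in $t$ and holomorphic in $y$. Its domain and its bound are uniform on bounded subsets of this space.

The solution is holomorphic along complex lines $G+zG'$, as one sees by treating $z$ as one more variable $y$. So it depends holomorphically on $G$, and hence smoothly on $\lambda$. Smoothness in $t$ follows from the equation. For the last assertion, use the Cauchy–Kovalevskaya theorem in place of Nagumo's. ∎

**Lemma B.2.** *Consider a partially analytic family of Pfaffian fibrations with a smooth parameter $\lambda$. Suppose that the torsion vanishes and that the tableau is involutive with constant characters. Then locally there is a partially analytic family of holonomic sections.*

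*Proof.* For each $\lambda$, the Cartan–Kähler theorem [4, Chapters III and IV] applies. It constructs a section by solving a finite sequence of Cauchy problems along a regular flag. These problems are obtained by fixing the free unknowns and inverting maximal minors of the polar equations.

By Lemma A.1(1) and the constancy of the characters, the flag, unknowns and minors chosen at one value of $\lambda$ can be used at all nearby values. By Lemma B.1, the resulting sections are defined on a common ball and form a partially analytic family. Each is holonomic near the center, and hence on the whole ball by analyticity. ∎
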